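\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\gs}{gs}

\title{An elementary proof that large trees are almost graceful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Number the vertices of an $n$-vertex tree $T$ from $1$ to $n$, and record the absolute difference across each edge. The largest number of distinct differences obtainable in this way is the \emph{gracesize} $\gs(T)$. The graceful tree conjecture predicts that it always equals $n-1$, and Letzter, Pokrovskiy and Williams proved that it is $(1-o(1))n$.

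We give a short, elementary proof of their theorem. Random partitions, hypergraph matchings and the blow-up of an auxiliary tree are all replaced by one explicit labelling, built from the cosets of a multiplicative subgroup modulo a prime.
\end{abstract}

\section{Introduction}

There are two standard ways to build a configuration with many distinct differences. Probabilistic methods are flexible and usually give approximate results, whereas algebraic constructions are exact but usually need a great deal of symmetry. This paper shows that, for the approximate form of the graceful tree conjecture, an arbitrary large tree has enough symmetry for a simple algebraic construction to work.

By a \emph{labelling} of a graph $G$ we mean an injection $\phi\colon V(G)\to\Z$. It gives each edge $xy$ the \emph{colour} $|\phi(x)-\phi(y)|$, and it is \emph{rainbow} if no colour appears twice. An $n$-vertex tree is \emph{graceful} if it has a rainbow labelling with labels $1,\dots,n$. The following problem goes back to Rosa~\cite{Rosa}; see~\cite{Gallian} for the many known special cases.

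\begin{conjecture}[Graceful tree conjecture]\label{conj:gtc}
All trees are graceful.
\end{conjecture}

Erd\H{o}s, Hell and Winkler~\cite{EHW} defined the \emph{gracesize} $\gs(T)$ of an $n$-vertex tree $T$ as the largest number of colours in a labelling of $T$ by $1,\dots,n$. Thus Conjecture~\ref{conj:gtc} says that $\gs(T)=n-1$. Rosa and \v{S}ir\'a\v{n}~\cite{RS} obtained the lower bound $5(n-1)/7$. For trees of maximum degree $o(n/\log n)$, Adamaszek, Allen, Grosu and Hladk\'y~\cite{AAGH} found rainbow labellings within an interval of $(1+o(1))n$ integers, which implies that these trees have gracesize $(1-o(1))n$. Letzter, Pokrovskiy and Williams then proved this last estimate with no condition on the degrees.

\begin{theorem}[Letzter, Pokrovskiy and Williams \cite{LPW}]\label{thm:main}
Let $\eps>0$. If $n$ is sufficiently large in terms of $\eps$, then $\gs(T)\geq(1-\eps)n$ for every tree $T$ on $n$ vertices.
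\end{theorem}

The proof in~\cite{LPW} reduces $T$ to many copies of a bounded forest attached to a small set of vertices. It contracts this structure to an auxiliary tree, and labels that tree using a random partition, concentration inequalities and a Pippenger-type hypergraph matching theorem deduced from~\cite{MR}. It then blows the labelling up using rainbow matchings between intervals.

We give a new proof of Theorem~\ref{thm:main}, in which the reduction takes two paragraphs and the copies are labelled directly by the formula~\eqref{eq:label}. The only results we quote are Ramsey's theorem and the existence of infinitely many primes congruent to $1$ modulo a given integer. As in~\cite{LPW}, the resulting threshold for $n$ is very large.

Several ideas are borrowed. From~\cite{LPW} we take the deletion of leaves in Section~\ref{sec:reduction}, the plan of passing to copies of a bounded forest by pigeonholing over scales, and the monotone ordering of the edges at the small set. The idea of using one class of numbers both for the copies of a vertex and for the edges to their parents also comes from there. Multiplying a configuration by all elements of a multiplicative subgroup is the cyclotomic method of design theory; see Wilson~\cite{Wilson}. Shifting the two sides of a bipartition in opposite directions from one copy to the next is the device behind the product constructions for graceful trees of Stanton and Zarnke~\cite{SZ} and Koh, Rogers and Tan~\cite{KRT}. Those constructions start from a tree already known to be graceful. Our contribution is to observe that a suitable labelling modulo a prime is enough here, and that cosets supply one for a union of copies of any forest.

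\subsection{Reduction argument}\label{sec:reduction}

We say that a labelling has \emph{width at most $w$} if its labels lie in an interval of at most $w$ consecutive integers. It is convenient to allow a width slightly larger than the order of the tree.

\begin{lemma}\label{lem:main}
Let $t\in\N$ and let $n$ be sufficiently large in terms of $t$. From any $n$-vertex tree one can delete at most $2n/t$ edges so that the remaining forest has a rainbow labelling of width at most $(1+3/t)n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:main}]
Fix an integer $t\geq\max\{4,6/\eps\}$. Delete leaves from $T$ until $n'=\lfloor(1-3/t)n\rfloor$ vertices remain, and apply Lemma~\ref{lem:main} to this subtree. We obtain a subforest of $T$ with a rainbow labelling of width at most $(1+3/t)n'\leq n$. Translate its labels into $\{1,\dots,n\}$ and give the unused labels to the other vertices of $T$. For large $n$ this shows that
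\[
\gs(T)\geq n'-1-2n'/t\geq(1-5/t)n-2\geq(1-\eps)n.\qedhere
\]
\end{proof}

\section{Preliminaries}

\subsection{Organisation of the paper}
This section fixes notation and proves the one arithmetic fact that we need. Section~\ref{sec:strategy} explains the construction with an example. We cut up the tree in Section~\ref{sec:splitting}, label the resulting forest in Section~\ref{sec:rainbow}, and deduce Lemma~\ref{lem:main} in Section~\ref{sec:proof}.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $|G|$ for the number of vertices of a graph $G$. A forest is \emph{rooted} if each component has a specified root. The \emph{depth} of a vertex is its distance from that root, and the \emph{parent} of a non-root vertex is its neighbour of smaller depth. The union of $m$ disjoint copies of a rooted forest $F$ is denoted by $F\times m$.

\begin{definition}
Let $F$ be a rooted forest and let $S$ be a possibly empty set of new vertices. An \emph{attachment of $F$ to $S$} is a graph on $V(F)\cup S$ consisting of $F$ and, for each root, at most one edge from that root to $S$.
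\end{definition}

For a prime $p$, we write $\Fp$ for the field of residues modulo $p$ and $\Fp^*$ for its multiplicative group. For $C\subseteq\Fp$, let $-C=\{-x:x\in C\}$ and $C-C=\{x-y:x,y\in C\}$.

\subsection{Arithmetic tools}
Let $r\in\N$. By Dirichlet's theorem, there are infinitely many primes $p\equiv1\pmod{2r}$. By Ramsey's theorem, if the pairs from a sufficiently large set are divided into $r$ classes, then some $r+1$ elements have all their pairs in one class.

The following consequence is well known. For this Ramsey-theoretic approach to subgroups of bounded index, see Bergelson and Shapiro~\cite{BS} and Turnwald~\cite{Turnwald}.

\begin{lemma}\label{lem:cosets}
For every $r\in\N$ there are a prime $p$ and a subgroup $H$ of index $r$ in $\Fp^*$ such that every coset $C$ of $H$ satisfies $-C=C$ and $C-C=\Fp$.
\end{lemma}

\begin{proof}
Take a large prime $p\equiv1\pmod{2r}$, and let $H$ be the subgroup of index $r$ in the cyclic group $\Fp^*$. Its order is even, so $-1\in H$, and hence $-C=C$ for every coset $C$. We may therefore classify the pairs $\{x,y\}\subseteq\Fp$ by the coset containing $x-y$. Ramsey's theorem gives a set $X$ of $r+1$ elements whose non-zero differences all lie in one coset.

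Now fix a coset $C$ and $a\in\Fp^*$. After multiplying $X$ by a non-zero constant, we may assume that its non-zero differences lie in $aH$. The translates $C+x$ with $x\in X$ have total size $(r+1)|H|=p-1+|H|>p$, so two of them intersect. Hence $C-C$ meets $aH$. Since $C-C$ is closed under multiplication by elements of $H$, it contains $a$. It also contains $0$.
\end{proof}

\section{Proof strategy for Lemma~\ref{lem:main}}\label{sec:strategy}

After deleting a few edges, a tree becomes a collection of bounded rooted trees attached to a very small set $S$. These trees come in boundedly many shapes. By adding a few more, we can group them into copies of a single forest $F$ with at most $r$ vertices, where $r$ is a constant.

Give each vertex of $F$ its own coset from Lemma~\ref{lem:cosets}. Because $C-C=\Fp$, we can label $F$ modulo $p$ so that the label of each vertex, and the difference between this label and that of its parent, both lie in its coset. Multiplying by the elements of $H$ labels $|H|$ copies of $F$ at once, and repeats no label or signed difference. We then expand each residue into an arithmetic progression with step $p$, increasing at even depths and decreasing at odd depths. The multiples of $p$ are left free for $S$.

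For a small example, let $F$ be a single edge, $p=5$ and $H=\{1,4\}$. Give the root the residue $1$ and its child the residue $3$, so that the child's label and the difference $3-1$ both lie in the coset $\{2,3\}$. With progressions of length three, the construction of Section~\ref{sec:rainbow} gives six copies of $F$ with (root, child) labels
\[
(6,13),\ (11,8),\ (16,3)\qquad\text{and}\qquad(9,17),\ (14,12),\ (19,7).
\]
Their colours $7,3,13,8,2,12$ are distinct and congruent to $\pm2$ modulo $5$. The roots have labels congruent to $\pm1$, so the labelling stays rainbow when we join all of them to a vertex labelled $0$.

\section{Tree splitting}\label{sec:splitting}

The labels of $S$ will be spaced $p$ apart, and $p$ depends on the order of the attached trees. We therefore need $|S|/n$ to be small in terms of that order, which the next lemma arranges.

\begin{lemma}\label{lem:split}
Let $t=k_0<k_1<\dots<k_t$ be positive integers and let $T$ be an $n$-vertex tree. For some $j\in\{0,\dots,t-1\}$, we can delete at most $2n/t$ edges of $T$ to leave an attachment of a rooted forest with components of order at most $k_j$ to a set $S$ with $|S|\leq n/k_{j+1}$.
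\end{lemma}

\begin{proof}
Root $T$ anywhere. While more than $t$ vertices remain, choose a deepest vertex $v$ such that $v$ and its remaining descendants form a subtree with more than $t$ vertices. Set this subtree aside, deleting the edge from $v$ to its parent if there is one, and call it a \emph{piece} with \emph{centre} $v$. By the choice of $v$, removing the centre from this piece leaves components of order at most $t$. Whatever remains at the end is one last piece, of order at most $t$. So far at most $n/t$ edges have been deleted.

The $t$ intervals $(k_j,k_{j+1}]$ are disjoint, so for some $j$ the pieces with order in $(k_j,k_{j+1}]$ have at most $n/t$ vertices in total. Delete all edges of these pieces, of which there are at most $n/t$. Let $S$ consist of the centres of the pieces of order greater than $k_{j+1}$. Then $|S|\leq n/k_{j+1}$, and no remaining edge lies inside $S$. Each component left on removing $S$ is a piece of order at most $k_j$, an isolated vertex, or a tree of order at most $t\leq k_j$ joined to $S$ by one edge. Root the components of the last kind at their end of that edge, and the others arbitrarily.
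\end{proof}

\section{Finding rainbow labellings}\label{sec:rainbow}

The goal of this section is to label the forests produced by Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:label}
For all $k,t\in\N$ there is $K=K(k,t)$ with the following property. Let $n\in\N$, and let $G$ be an attachment to a set $S$ of a rooted forest with at most $n$ vertices and components of order at most $k$. Then $G$ has a rainbow labelling of width at most $(1+1/t)n+K(|S|+1)$.
\end{lemma}

In the next two lemmas, $r$, $p$ and $H$ are as in Lemma~\ref{lem:cosets}, $h=|H|=(p-1)/r$, and $F$ is any rooted forest with at most $r$ vertices.

\subsection{Using cosets to label modulo a prime}

\begin{lemma}\label{lem:modular}
There is an injection $c\colon V(F\times h)\to[p-1]$ with the following properties, where $g(v)$ denotes the sum of $c$ over the path from $v$ to its root, including both ends.
\begin{enumerate}[label=\upshape(\roman*),itemsep=0pt]
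\item\label{it:labels} The numbers $g(v)$ are non-zero and pairwise distinct modulo $p$.
\item\label{it:roots} If $c(v)+c(w)=p$, then either both or neither of $v$ and $w$ are roots.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign distinct cosets $C_u$ of $H$ to the vertices $u$ of $F$. In order of increasing depth, choose $a_u,b_u\in C_u$ as follows. If $u$ is a root, let $a_u=b_u$ be any element of $C_u$. If $u$ has parent $z$, use $C_u-C_u=\Fp$ to ensure that $a_u-b_u=a_z$. Thus $a_u$ is the sum of $b$ over the path from $u$ to its root.

Index the copies of $F$ by $H$, so that $F\times h$ has vertex set $V(F)\times H$. Let $c(u,x)\in[p-1]$ represent the residue $xb_u$. Then $g(u,x)\equiv xa_u\pmod p$. As $x$ runs through $H$, each of $xb_u$ and $xa_u$ takes every value in $C_u$ exactly once. The cosets are disjoint and avoid $0$, so $c$ is injective and \ref{it:labels} holds. Finally, if $c(u,x)+c(u',x')=p$, then $C_u$ meets $-C_{u'}=C_{u'}$. Hence $u=u'$, which gives \ref{it:roots}.
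\end{proof}

\subsection{Lifting to the integers}

\begin{lemma}\label{lem:lift}
Let $m\in\N$. Every attachment of $F\times hm$ to a set $S$ has a rainbow labelling of width at most $p(m+r+|S|)$.
\end{lemma}

\begin{proof}
Define $\phi$ on $S$ by assigning the labels $0,-p,\dots,-(|S|-1)p$ in any order. View $F\times hm$ as $m$ copies of $F\times h$. Separately for each component of $F\times h$, number its copies $1,\dots,m$ so that those joined to $S$ appear in non-increasing order of the label of their neighbour in $S$. For $v\in V(F\times h)$, let $(v,i)$ be the copy of $v$ in the $i$th copy of its component. With $c$ and $g$ as in Lemma~\ref{lem:modular}, set
\begin{equation}\label{eq:label}
\phi(v,i)=
\begin{cases}
g(v)+ip&\text{if $v$ has even depth},\\
g(v)+(m-i)p&\text{if $v$ has odd depth}.
\end{cases}
\end{equation}
By \ref{it:labels}, the residue of $\phi(v,i)$ modulo $p$ is non-zero and determines $v$, and the label then determines $i$. So $\phi$ is injective. Since $0<g(v)<rp$, all labels lie in $(-|S|p,\,(m+r)p]$, which gives the stated width.

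Every edge joins some $(v,i)$ to its parent or, if $v$ is a root, to its unique neighbour $s(v,i)\in S$. Let $d(v,i)$ be $\phi(v,i)$ minus the label of this other end, so that the edge has colour $|d(v,i)|$. Then
\[
d(v,i)=
\begin{cases}
c(v)+ip-\phi(s(v,i))&\text{if $v$ is a root},\\
c(v)+(-1)^{\operatorname{depth}(v)}(2i-m)p&\text{otherwise}.
\end{cases}
\]
In both cases $d(v,i)\equiv c(v)\pmod p$. It remains to check that distinct edges cannot have equal or opposite values of $d$.

Suppose that $d(v,i)=d(w,j)$. Then $c(v)=c(w)$, so $v=w$. For fixed $v$, the value $d(v,i)$ is strictly monotone in $i$; when $v$ is a root, this follows from our numbering of the copies. Hence $i=j$.

Suppose that $d(v,i)+d(w,j)=0$. Then $c(v)+c(w)$ is a multiple of $p$ strictly between $0$ and $2p$, so it equals $p$. By \ref{it:roots}, there are two cases. If $v$ and $w$ are both roots, then $d(v,i)$ and $d(w,j)$ are both positive, a contradiction. If neither is a root, then
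\[
d(v,i)+d(w,j)\equiv(c(v)+mp)+(c(w)+mp)\equiv p\pmod{2p},
\]
which is again a contradiction.
\end{proof}

\subsection{Grouping the components}

\begin{proof}[Proof of Lemma~\ref{lem:label}]
Let $B_1,\dots,B_\ell$ be the rooted trees of order at most $k$, up to isomorphism, and put $q=\sum_i|B_i|$. Choose an integer $r>q$ with $(r+1)/(r-q)\leq1+1/t$. Take $p$ and $H$ from Lemma~\ref{lem:cosets}, and let $h=|H|$ and $K=p(r+1)$. These choices depend only on $k$ and $t$.

Suppose that $n_i$ components of the given rooted forest are copies of $B_i$. Put $m=\lceil n/((r-q)h)\rceil$, and let $F$ consist of $\lceil n_i/(hm)\rceil$ copies of $B_i$ for each $i\in[\ell]$. Then
\[
|F|\leq\frac{n}{hm}+q\leq r.
\]
The forest $F\times hm$ has at least $n_i$ components isomorphic to $B_i$. So, by adding components not joined to $S$, we can extend $G$ to an attachment of $F\times hm$ to $S$. Apply Lemma~\ref{lem:lift} and restrict the labelling to $G$. Since $p\leq(r+1)h$, the width is at most
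\[
p(m+r+|S|)\leq\frac{r+1}{r-q}\,n+p(1+r+|S|)\leq(1+1/t)n+K(|S|+1).\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:proof}

It remains to choose the scales in Lemma~\ref{lem:split} so that they outgrow the constants in Lemma~\ref{lem:label}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Put $k_0=t$, and for $j=0,\dots,t-1$ choose an integer $k_{j+1}>k_j$ with $k_{j+1}\geq tK(k_j,t)$. Let $T$ be a tree on $n\geq k_t$ vertices. By Lemma~\ref{lem:split}, for some $j<t$ we can delete at most $2n/t$ edges to leave an attachment $G$ of a rooted forest with components of order at most $k_j$ to a set $S$ with $|S|\leq n/k_{j+1}$. Lemma~\ref{lem:label} gives a rainbow labelling of $G$ of width at most
\[
\Bigl(1+\frac1t\Bigr)n+\frac{k_{j+1}}{t}\Bigl(\frac{n}{k_{j+1}}+1\Bigr)\leq\Bigl(1+\frac3t\Bigr)n.
\]
This proves Lemma~\ref{lem:main}, and with it Theorem~\ref{thm:main}.
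\end{proof}

\end{document}
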